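# A phase transition of the first kind for discrete solitons in zigzag waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ground-state solitons of the Kerr zigzag array with nearest-neighbor coupling $C_1$ and next-nearest-neighbor coupling $C_2>0$. For $(C_1,C_2)=(-1,1)$, Hu *et al.* found numerically that a broad soliton turns into a narrow one as the power $P$ grows, and described this as a transition of the second kind at $P=3.24$. We prove that the transition is of the first kind and occurs at a power $3.3<P_*<3.5$. The effective width jumps from above $3.7$ to below $2.4$, and the propagation constant jumps by more than $1/4$. More generally, for $1/2\le C_2/|C_1|\le3$ and either sign of $C_1$, the ground states change from broad to narrow exactly once, and do so discontinuously. Near that power, two orbitally stable sets of solitons coexist. A transition of the first kind also occurs for all sufficiently large $C_2/|C_1|$. The proofs are analytical and apply to the infinite array.

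## I. Introduction

Waveguide arrays allow the diffraction of light to be designed, and a Kerr nonlinearity can balance this diffraction to form discrete solitons [1]. In a zigzag array the second neighbors are close enough to compete with the first. This geometry was proposed in Ref. [2] and realized in Ref. [3]. Its solitons have since been studied by variational approximations [4] and by exponential asymptotics [5].

Coupling beyond nearest neighbors can change how a soliton responds to its power. For long-range coupling, Gaididei *et al.* [6] found coexisting broad and narrow solitons, numerically and with trial functions, and compared them to the two phases of a van der Waals fluid. Non-monotonic power curves, the usual sign of such bistability, are also known from numerical work on zigzag arrays [2]. Hu *et al.* [7] considered couplings of opposite signs. In their type II array, $(C_1,C_2)=(-1,1)$, they reported a transition of the second kind at $P=3.24$, beyond which most of the ground-state power occupies one waveguide.

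Rigorous work has established the existence of lattice ground states [8], and of standing waves for finite-range positive couplings [9]. Ground states of equal power and different propagation constants are known on certain metric graphs, and on metric graphs with nearly critical nonlinearity [10]. We know of no proof of a transition, or of bistability, for the cubic zigzag array.

In this paper we prove both, and we correct the order and the location of the transition reported in Ref. [7]. The main step treats the central waveguide and the rest of the array as the two sites of a nonlinear dimer. This shows that a ground state cannot carry exactly half of its power in one waveguide. Section II describes the model, Section III establishes the transition, Section IV treats the dynamics, and Section V concludes. No simulation is used: all decimals in the proofs come from closed-form expressions given in the text.

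## II. The model

The field $u\in\ell^2(\mathbb Z)$ obeys $i\,du_n/dz=\partial H/\partial u_n^*$, where

$$
H=\frac12\sum_n\left(C_1|u_n-u_{n-1}|^2+C_2|u_n-u_{n-2}|^2-|u_n|^4\right).
$$

The evolution is global and conserves $H$ and $P=\sum|u_n|^2$. A *ground state* minimizes $H$ at fixed $P>0$.

We assume $a=|C_1|>0$ and $b=C_2>0$, and write $u_n=\sqrt P\,(\operatorname{sgn}C_1)^n v_n$ with $\|v\|=1$. Define

$$
(Jv)_n=\frac a2(v_{n+1}+v_{n-1})+\frac b2(v_{n+2}+v_{n-2}),
$$

$$
T=\langle v,Jv\rangle,\qquad N=\sum_n|v_n|^4,\qquad x=\max_n|v_n|^2 .
$$

Then $T\le a+b$ and $x^2\le N\le x$. The effective width used in Ref. [7] is $W=1/N$. We call $v$ *broad* if $x<1/2$ and *narrow* if $x>1/2$.

The Hamiltonian becomes $H=P[C_1+C_2-E_P(v)]$, where

$$
E_P(v)=T+\frac P2N,\qquad e(P)=\sup_{\|v\|=1}E_P(v).
$$

Thus ground states maximize $E_P$. A ground state with propagation constant $\beta$ satisfies

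$$
Jv+P|v|^2v=\Lambda v,\qquad \Lambda=\beta+C_1+C_2=T+PN=e+\frac P2N. \tag{1}
$$

The function $e$ is convex and $\tfrac12$-Lipschitz, and each ground state supplies a supporting line of slope $N/2$. A *transition of the first kind* occurs at $P$ if two ground states at this power have different $N$. The minimal Hamiltonian then has a corner, and both $W$ and $\beta$ jump.

The following facts are standard (cf. Ref. [8]).

**Lemma 1.** *For every $P>0$ we have $e(P)>a+b$, and every maximizing sequence has a subsequence that converges in $\ell^2$ after translations. Ground states are strictly positive up to a constant phase. If $v,v'$ are ground states at $P<P'$, then $N\le N'$ and $T\ge T'$.*

*Proof.* The profile $v_n\propto \exp(-\epsilon|n|)$ has $T=a+b-O(\epsilon^2)$ and $N\sim\epsilon/2$, so $e>a+b$. Along a maximizing sequence $v^j$, the quantity $x\ge N$ therefore stays away from zero. After translations, a subsequence has a weak limit $v$ with $m=\|v\|^2>0$. The Brezis–Lieb lemma [11] gives

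$$
E_P(v^j)=E_P(v)+E_P(v^j-v)+o(1). \tag{2}
$$

By scaling, $E_P(f)\le\|f\|^2e$ for $\|f\|\le1$, strictly if $0<\|f\|<1$. Hence $m=1$ and the convergence is strong.

If $v$ is a ground state, so is $|v|$, which has no zeros by Eq. (1). The equality $T(v)=T(|v|)$ then forces a constant phase. Finally, adding $E_P(v)\ge E_P(v')$ and $E_{P'}(v')\ge E_{P'}(v)$ gives $N\le N'$, and the first of these inequalities then gives $T\ge T'$. ∎

Ground states at powers $P_j\to P>0$ form a maximizing sequence at $P$, so Lemma 1 applies to them as well.

## III. Characteristics of the ground-state solitons

### A. Analysis

Place the maximum of a positive ground state at $n=0$ and write

$$
v=\sqrt x\,\delta_0+\sqrt{1-x}\;w,\qquad w_0=0,\quad\|w\|=1,
$$

where $\delta_0$ is the unit vector at the origin. Introduce the nonnegative quantities

$$
A=(Jw)_0,\quad B=\langle w,Jw\rangle,\quad Q=\sum_n w_n^4,\quad \sigma=A\sqrt{\frac{1-x}{x}} .
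$$

Then

$$
T=2A\sqrt{x(1-x)}+(1-x)B,\qquad N=x^2+(1-x)^2Q .
$$

At $n=0$, Eq. (1) reads $\Lambda=\sigma+Px$. Consequently,

$$
T=\sigma+P(x-N),\qquad 2e=T+\sigma+Px. \tag{3}
$$

The second identity contains no quartic sum, so it can be estimated by linear theory.

Our first estimate applies the self-trapping mechanism of the nonlinear dimer [12] to the pair $\delta_0,w$.

**Lemma 2.** *Every ground state satisfies*

$$
P(1+Q)\sqrt{x(1-x)}\le2A, \tag{4}
$$

$$
\frac{2T}{P}\ge1+\frac{(1-2x)(x-N)}{1-x}, \tag{5}
$$

$$
\frac{2e}{P}\ge1+x(1-x)(1+Q). \tag{6}
$$

*Proof.* Let $f(s)=E_P(\sqrt s\,\delta_0+\sqrt{1-s}\,w)$ and $g(s)=\sqrt{s(1-s)}$. Using $s^2=s-g^2$ and $(1-s)^2=1-s-g^2$, we find

$$
f(s)=2Ag-\frac P2(1+Q)g^2+hs+h_0
$$

with constants $h,h_0$. This function is maximal at $s=x\in(0,1)$. Set $D=2A-P(1+Q)g(x)$.

If $x\ne1/2$, the inequality $f(x)\ge f(1-x)$ gives $h(2x-1)\ge0$. The condition $f'(x)=0$ then gives $D=2g(x)h/(2x-1)\ge0$. If $x=1/2$, then $0\ge f''(x)=-2D$. This proves (4).

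Inequality (4) says that $2\sigma\ge P(1-x)(1+Q)$. Insert this into the first identity in (3) and use

$$
(1-x)(1+Q)=1-\frac{x-N}{1-x}.
$$

The result is (5). Adding $N$ to both sides gives (6). ∎

Next we bound $A$ and $B$. For $\Omega>a+b$, let

$$
G(\Omega)=\langle\delta_0,(\Omega-J)^{-1}\delta_0\rangle,\qquad \Sigma(\Omega)=\Omega-1/G(\Omega).
$$

**Lemma 3.** *For every real unit vector $w$ with $w_0=0$ and every real $s$,*

$$
2sA+B\le\Omega+s^2\Sigma(\Omega). \tag{7}
$$

*Proof.* For $f=s\delta_0+w$, the Cauchy–Schwarz inequality gives

$$
s^2=\langle\delta_0,f\rangle^2\le G\,\langle f,(\Omega-J)f\rangle=G\,(\Omega s^2+\Omega-2sA-B).\qquad∎
$$

To evaluate $G$, put $\Omega=2bc^2+ac-b$ with $c>1$, and $c'=c+a/(2b)$. The symbol of $\Omega-J$ factorizes as $2b(c-\cos q)(c'+\cos q)$. Integrating its inverse over the Brillouin zone gives

$$
G=\frac1{4bc+a}\left(\frac1{\sqrt{c^2-1}}+\frac1{\sqrt{c'^2-1}}\right). \tag{8}
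$$

Table I lists the four values that we need.

**Table I.** Values obtained from Eq. (8).

| $(a,b)$ | $c$ | $\Omega$ | Upper bound on $\Sigma$ |
|---|---|---|---|
| $(2,1)$ | $1.2$ | $4.28$ | $0.9102$ |
| $(1,3)$ | $1.1$ | $5.36$ | $1.2660$ |
| $(1,1)$ | $1.25$ | $3.375$ | $0.4189$ |
| $(1,1)$ | $1.3$ | $3.68$ | $0.3681$ |

The last ingredient is a broad trial profile.

**Lemma 4.** *For $P\le2(a+b)$,*

$$
e(P)\ge T_0+\frac P{18},\qquad T_0=0.9817a+0.9295b. \tag{9}
$$

*Proof.* Let $\psi^s_n=6^{-1/2}\operatorname{sech}[(n+s)/3]$, $m(s)=\|\psi^s\|^2$ and $r(t)=t/\sinh t$. Averaging over $0\le s\le1$ turns sums into integrals. The averages of $m$, $T(\psi^s)$ and $N(\psi^s)$ are, respectively,

$$
1,\qquad a\,r(1/3)+b\,r(2/3),\qquad 1/9 .
$$

Poisson summation gives $m(s)\le1+2\sum_{l\ge1}r(3\pi^2l)<1+10^{-9}$. Now average the inequality

$$
m(s)\,e\ge T(\psi^s)+\frac{P}{2m(s)}N(\psi^s).
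$$

Since $r(1/3)>0.98171$ and $r(2/3)>0.92959$, the rounding in $T_0$ absorbs the error caused by $m\ne1$. ∎

### B. The phase transition

**Theorem 1.** *Let $1/2\le b/a\le3$. No ground state has $x=1/2$, and there is a power $P_*\in[a+b,\,2(a+b)]$ with the following properties.*

1. *All ground states are broad for $P<P_*$ and narrow for $P>P_*$.*
2. *At $P_*$, both broad and narrow ground states exist.*
3. *At $P_*$, each narrow ground state has strictly smaller $W$ and strictly larger $\beta$ than each broad one.*

*In particular, the transition is of the first kind.*

*Proof.* We first show that no ground state has both $x\ge1/2$ and $P\le2T$. Suppose that one does. Then $P\le2(a+b)$, so (9) applies. Set $\zeta=2x-1\in[0,1)$ and $k=16/9$. Equations (3) and (9) give

$$
2T_0\le T+\sigma+P\left(x-\tfrac19\right)\le(k+\zeta)T+\sigma .
$$

On the right, the coefficient of $B$ is $(k+\zeta)(1-\zeta)/2\le k/2$. The coefficient of $A$ is

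$$
(1+k)\sqrt{1-\zeta^2}+\zeta^2\sqrt{\frac{1-\zeta}{1+\zeta}}
\le(1+k)\left(1-\frac{\zeta^2}2\right)+\zeta^2\le1+k .
$$

Therefore

$$
\frac94T_0\le\frac{25}8A+B. \tag{10}
$$

Keep $w$ fixed and regard both sides of (10) as linear functions of $(a,b)$. Apply Lemma 3 with $s=25/16$ and the first two rows of Table I:

$$
\begin{aligned}
(a,b)=(2,1):&\quad \tfrac{25}8A+B<6.503<6.509<\tfrac94T_0,\\
(a,b)=(1,3):&\quad \tfrac{25}8A+B<8.451<8.482<\tfrac94T_0 .
\end{aligned}
$$

Every admissible $(a,b)$ is a nonnegative combination of these two pairs. This contradicts (10).

On the other hand, (5) shows that $x\le1/2$ implies $P\le2T$. Hence $x=1/2$ is impossible, and for ground states

$$
\text{broad}\iff P\le2T,\qquad\text{narrow}\iff P>2T. \tag{11}
$$

If $P\le a+b$, then $T=e-PN/2>P/2$, so all ground states are broad. If $P>2(a+b)$, all are narrow. By Lemma 1, $P-2T$ increases strictly with $P$, whichever ground states are chosen. This proves statement 1.

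Take limits of ground states as $P\to P_*$ from each side. They are ground states with $x\le1/2$ and $x\ge1/2$, respectively, and equality has been excluded. This proves statement 2.

By (11), a narrow ground state at $P_*$ has strictly smaller $T$ than a broad one. Their values of $T+P_*N/2$ agree, so the narrow state has strictly larger $N$. Statement 3 follows from Eq. (1). ∎

### C. The type II array

We now take $a=b=1$, which includes $(C_1,C_2)=(-1,1)$. To bound $P_*$ from above we need a lattice counterpart of the Sz.-Nagy inequality [13].

**Lemma 5.** *For $a=b=1$, every real unit vector satisfies*

$$
2K\ge3.8N-\frac14-\frac32xN-\frac14N^2,\qquad K=2-T. \tag{12}
$$

*Proof.* We have $2K=\sum(v_{n+1}-v_n)^2+\sum(v_{n+2}-v_n)^2$. For real $p,q,\theta$, completing a square gives

$$
(p-q)^2\ge\theta(p^2-q^2)-\tfrac12\theta^2(p^2+q^2).
$$

Thus any real $f\in\ell^2$, with $\rho_n=f_n^2$, and any bounded real sequence $\theta_n$ satisfy

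$$
\sum_n(f_{n+1}-f_n)^2\ge\sum_n\rho_n\left[\theta_n-\theta_{n-1}-\tfrac12(\theta_n^2+\theta_{n-1}^2)\right]. \tag{13}
$$

Let $m=\sum\rho_n$ and $M_n=\sum_{j\le n}\rho_j-m/2$. Telescoping $M_n^3-M_{n-1}^3$ yields

$$
\tfrac12\sum_n\rho_n(M_n^2+M_{n-1}^2)=\frac{m^3}{12}+\frac16\sum_n\rho_n^3 .
$$

First apply (13) to each layer (the even sites and the odd sites) with $\theta=2.8M$. The layer powers are $(1\pm d)/2$, where $d=\sum(-1)^nv_n^2$. Since $\sum v_n^6\le xN$,

$$
\sum_n(v_{n+2}-v_n)^2\ge2.8N-7.84\left(\frac{1+3d^2}{48}+\frac{xN}6\right).
$$

Next apply (13) to the whole array with $\theta_n=M_n+(-1)^n\tau$, where $\tau=d-\Delta/2$ and $\Delta=\sum(-1)^nv_n^4$. The terms containing $\tau$ sum to $2\tau d-\tau\Delta-\tau^2=\tau^2$, so

$$
\sum_n(v_{n+1}-v_n)^2\ge N-\frac1{12}-\frac{xN}6+\tau^2 .
$$

Add the two bounds. Because $|\Delta|\le N$, we have $0.49d^2\le\tau^2+N^2/4$. Together with $11.84/48<1/4$ and $8.84/6<3/2$, this gives (12). ∎

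**Theorem 2.** *For $(C_1,C_2)=(\pm1,1)$,*

$$
3.3<P_*<3.5 .
$$

*Every broad ground state has $W>3.7$, and every narrow ground state has $W<2.4$. At $P_*$ the propagation constant jumps by more than $1/4$.*

*Proof.* *Lower bound on $P_*$.* Use (7) with $s=(1+2x)/(2\sqrt{x(1-x)})$ in the second identity of (3). This gives $2e\le F_\Omega(x)+(P-3.3)x$, where

$$
F_\Omega(x)=(1-x)\Omega+\left(1+x+\frac1{4x}\right)\Sigma(\Omega)+3.3x .
$$

The function $F_\Omega$ is convex in $x$. The last two rows of Table I give

$$
F_{3.375}(\tfrac12)<4.176,\quad F_{3.375}(\tfrac23)<4.181,\quad
F_{3.68}(\tfrac23)<4.179,\quad F_{3.68}(1)<4.129 .
$$

Every narrow ground state therefore satisfies

$$
2e(P)<4.181+(P-3.3)x. \tag{14}
$$

Lemma 4 gives $2e(3.3)>4.189$. Thus there is no narrow ground state at $P=3.3$, and $P_*>3.3$.

*Upper bound on $P_*$.* Since $A=\frac12(w_{-2}+w_{-1}+w_1+w_2)$, Hölder's inequality gives

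$$
A\le1,\qquad A^4\le4Q. \tag{15}
$$

Suppose that a broad ground state exists at $P=3.5$. By (4) and (15),

$$
3.5\sqrt{x(1-x)}\le\frac{2A}{1+A^4/4}\le1.6 .
$$

Hence $x<0.3$ and $(1-2x)/(1-x)>4/7$. Inequality (5) now gives

$$
x\le N+\tfrac14-K. \tag{16}
$$

For comparison, take $f=(1,2,5,8,22,25,100,25,22,8,5,2,1)$, extended by zeros. It has

$$
\|f\|^2=12406,\qquad\langle f,Jf\rangle=12243,\qquad\sum f_n^4=101259238 .
$$

After normalization it gives $e(3.5)>2.138$. The ground state thus satisfies

$$
K\le1.75N-0.138. \tag{17}
$$

Insert (16) into (12), and then use (17):

$$
0\le\left(2-\tfrac32N\right)K-3.425N+\tfrac14+\tfrac74N^2\le-0.026+0.282N-0.875N^2 .
$$

The last polynomial is always negative, because $0.282^2<4(0.026)(0.875)$. This contradiction proves $P_*<3.5$.

*Size of the jumps.* Applying (14) at $P_*$ gives

$$
\frac{2e(P_*)}{P_*}-1<\frac{0.881}{3.3}<0.267. \tag{18}
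$$

A broad ground state at $P_*$ has $2T\ge P_*$, so $N=2(e-T)/P_*<0.267$.

Suppose that a narrow ground state at $P_*$ has $x\le0.65$, so that $x(1-x)\ge0.2275$. Then (6) and (18) give $Q<0.174$. Since $Q/(1+Q)^4$ increases on $[0,1/3]$, it is less than $0.092$. However, (4) and (15) give

$$
\frac Q{(1+Q)^4}\ge\frac{3.3^4\,(0.2275)^2}{64}>0.095 .
$$

Hence $x>0.65$ and $N>0.4225$.

The monotonicity of $N$ extends these two bounds on $N$ to $P<P_*$ and $P>P_*$, respectively, which proves the bounds on $W$. By Eq. (1), the jump of $\beta$ exceeds $1.65\,(0.4225-0.267)>1/4$. ∎

In particular, a soliton with most of its power in one waveguide at $P=3.3$, as described in Ref. [7], is not a ground state. Imaginary-time iteration can converge to a local minimum of $H$, so the value $3.24$ may mark the end of a metastable narrow branch. We do not prove this interpretation.

### D. Weak cross-layer coupling

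For $a\ll b$, the two layers behave like a dual-core coupler, whose symmetry-breaking bifurcation is known to be subcritical [14]. We show that this mechanism forces an exact discontinuity on the lattice.

**Theorem 3.** *If $b/a$ is sufficiently large, a transition of the first kind occurs at a power between $\sqrt{ab}$ and $8\sqrt{ab/3}$.*

*Proof.* By scaling, take $b=1$, $a=\epsilon^2$ and $P=\epsilon p$. For real $S,R\in H^1(\mathbb R)$ with $\int(S^2+R^2)=1$, define

$$
\mathcal E_p=-2\mathcal K-2y+\frac p2\mathcal N,
$$

$$
\mathcal K=\int(S'^2+R'^2),\qquad y=\int R^2,\qquad\mathcal N=\int(S^4+6S^2R^2+R^4).
$$

For $R=0$, the maximum is $p^2/96$. Up to sign and translation, it is attained only by $S=\sqrt{\kappa/2}\operatorname{sech}\kappa\xi$ with $\kappa=p/8$ [13]. The full supremum is therefore positive, and the splitting argument of Lemma 1 shows that maximizing sequences are precompact in $H^1$ up to translations.

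At a maximizer, stationarity under dilations gives $8\mathcal K=p\mathcal N$. Thus $\mathcal E_p=p\mathcal N/4-2y$, and

$$
\mathcal N-\frac p{24}\ge\frac{8y}p,\qquad\text{with equality if }y=0. \tag{19}
$$

The equation for $R$ is

$$
\left[-2\partial_\xi^2+\mu+2-p(3S^2+R^2)\right]R=0,\qquad\mu=\mathcal E_p+\frac p2\mathcal N>0. \tag{20}
$$

*Step 1: at $p=1$, all maximizers have $y=0$.* We have $\sup(S^2+R^2)\le\sqrt{\mathcal K}$ and $\mathcal N\le2\sqrt{\mathcal K}$, so $\sqrt{\mathcal K}\le p/4$. Hence $p(3S^2+R^2)\le3/4$, and Eq. (20) forces $R=0$.

*Step 2: at some $p_1<p_b=8/\sqrt3$, all maximizers have $y>0$.* Take $S=\sqrt{(1-y)/2}\operatorname{sech}\xi$ and $R=\sqrt{3y/4}\operatorname{sech}^2\xi$. Then

$$
3\mathcal K=1+\tfrac75y,\qquad3\mathcal N=1+\tfrac{26}5y-\tfrac{163}{35}y^2 .
$$

At $p=p_b$, the best dilation of this pair gives

$$
\frac{p_b^2\mathcal N^2}{32\mathcal K}-2y=\frac{p_b^2}{96}\left(1+\frac{897}{175}y^2+O(y^3)\right).
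$$

So the maximum exceeds $p^2/96$ at $p_b$, and by continuity also at some $p_1\in(1,p_b)$.

*Step 3: for $p\in[1,p_1]$, the nonzero values of $y$ stay away from zero.* Otherwise, a sequence of maximizers with $R\ne0$ converges in $H^1$ to a sech profile with $R=0$. The potentials in Eq. (20) then converge uniformly, and the limiting operator is

$$
-2\partial_\xi^2+2\kappa^2+2-12\kappa^2\operatorname{sech}^2\kappa\xi .
$$

Its lowest eigenfunction is $\operatorname{sech}^2\kappa\xi$, with eigenvalue $2-6\kappa^2$, which is positive because $p<p_b$. Equation (20) therefore forces $R=0$ far along the sequence, a contradiction. By (19), there is $\gamma>0$ such that all maximizers with $p\in[1,p_1]$ satisfy

$$
\mathcal N-p/24\in\{0\}\cup[3\gamma,\infty). \tag{21}
$$

*Step 4: passage to the lattice.* Given a positive ground state $v$, let $S+R$ and $S-R$ be the piecewise linear interpolants of $v_n/\sqrt\epsilon$ at $\xi=\epsilon n$, for even and odd $n$, respectively. Then $\sum(v_{n+2}-v_n)^2=4\epsilon^2\mathcal K$. Telescoping $v_n^2$ along one layer gives $N\le x\le2\epsilon\sqrt{\mathcal K}$. The inequality $e>a+b$ then gives $\mathcal K<p^2/4$.

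The interpolants are thus bounded in $H^1$, and the remaining sums are Riemann sums with errors $O(\epsilon)$:

$$
\int(S^2+R^2)=1+O(\epsilon),\quad\frac N\epsilon=\mathcal N+O(\epsilon),\quad\frac{E_P-a-b}{\epsilon^2}=\mathcal E_p+O(\epsilon).
$$

Conversely, sampling a continuum maximizer as $v_n\propto S(\epsilon n)+(-1)^nR(\epsilon n)$ gives $(e-a-b)/\epsilon^2\ge\max\mathcal E_p-O(\epsilon)$. Hence, along any sequence with $\epsilon\to0$ and $p$ convergent in $[1,p_1]$, the normalized interpolants form a maximizing sequence.

Put $Y=N/\epsilon-p/24$. By compactness and (21), for small $\epsilon$ every ground state with $p\in[1,p_1]$ has $Y\le\gamma$ or $Y\ge2\gamma$. The first alternative holds at $p=1$ and the second at $p_1$. By Lemma 1, the set of $p$ at which a given alternative occurs is closed. These two nonempty closed sets cover $[1,p_1]$, so they intersect. At a common point, two ground states have different $N$. ∎

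## IV. Dynamics of the discrete solitons

In this section $1/2\le b/a\le3$. Let $e_-(P)$, $e_+(P)$ and $e_{1/2}(P)$ be the suprema of $E_P$ over complex unit vectors with $x\le1/2$, $x\ge1/2$ and $x=1/2$, respectively. All three are $\tfrac12$-Lipschitz in $P$. Lemma 1 and Theorem 1 give

$$
e_{1/2}(P)<e(P)\ \text{ for all }P>0,\qquad e_\pm(P_*)=e(P_*). \tag{22}
$$

Thus an energy barrier separates the broad and narrow states.

### A. Bistability

A set of solitons is *orbitally stable* if solutions starting sufficiently near it in $\ell^2$ stay as near as desired for all $z$.

**Theorem 4.** *There is $\varrho>0$ such that, for $|P-P_*|<\varrho$, both $e_-(P)$ and $e_+(P)$ are attained. Their maximizers form two orbitally stable sets of solitons of power $P$, one broad and one narrow.*

*Proof.* By (22), $e_\pm(P)>e_{1/2}(P)$ for small $\varrho$. Let $v^j$ be a maximizing sequence for $e_\pm(P)$. Then $E_{P_*}(v^j)\ge e(P_*)-\varrho-o(1)$.

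The ground states at $P_*$ form a compact set up to translations, on which $|x-1/2|$ is bounded away from zero. Fix a small $\varepsilon>0$. If $\varrho$ is small enough, Lemma 1 shows that a translated subsequence of $v^j$ stays within $\varepsilon$ of one such ground state. A weak limit $v$ then has $m=\|v\|^2\ge(1-\varepsilon)^2$, and $v/\sqrt m$ lies on the same side of $x=1/2$ as the sequence. Equation (2) gives

$$
e_\pm\le m\,e_\pm+(1-m)(a+b)+\frac P2(1-m)^2 .
$$

Since $e(P_*)>a+b$, this forces $m=1$ when $\varepsilon$ and $\varrho$ are small. Maximizing sequences are therefore precompact up to translations. Their limits have $x\ne1/2$, so they are local maximizers on the unit sphere and hence stationary solitons.

Stability follows by the argument of Cazenave and Lions [15]. Take initial data approaching one of the two sets. By the conservation laws, the normalized solutions satisfy $E_P(v^j(z))\to e_\pm$ uniformly in $z$. For large $j$ they cannot reach $x=1/2$. For any choice of $z_j$, the vectors $v^j(z_j)$ thus form a maximizing sequence for $e_\pm$, and they approach the same set. ∎

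### B. Pinning of the narrow solitons

Let $P>P_*-\varrho$, and let $v$ be a maximizer for $e_+(P)$ centered at $n=0$. As in Lemma 1, it is positive up to a phase. The kick $v_n\to v_n\exp(i\eta n)$ lowers $E_P$ by at most

$$
a(1-\cos\eta)+b(1-\cos2\eta)\le\tfrac12(a+4b)\eta^2 .
$$

Suppose that

$$
\eta^2<\frac{2\,[e_+(P)-e_{1/2}(P)]}{a+4b},
$$

where the right side is positive by (22) and the choice of $\varrho$. The kicked state then has $E_P>e_{1/2}$, so $|v_0(z)|^2$ can never equal $1/2$. Hence $|u_0(z)|^2>P/2$ at every propagation distance: most of the light stays in the original waveguide.

## V. Conclusions

We have proved that the ground states of the zigzag array undergo a transition of the first kind for $1/2\le C_2/|C_1|\le3$ and for all sufficiently large ratios. In the first range, a single power separates broad from narrow ground states. Both types of soliton are stable near this power, and the narrow ones remain pinned under weak kicks. For the type II array of Ref. [7], the transition lies between $P=3.3$ and $P=3.5$, and no ground state at any power has a width between $2.4$ and $3.7$.

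We expect the transition to persist for all ratios above $3$, but Theorem 3 gives no explicit threshold, and the intermediate ratios remain open. We have not addressed ratios below $1/2$, uniqueness within each phase, or the type I array, for which $C_2<0$.

The results also apply to attractive condensates in zigzag optical lattices, insofar as they obey the same discrete equation. There the atom number plays the role of $P$.
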